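\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hb}{\newline\hspace*{\fill}$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\title{\bf Finite quivers, Steinberg symbols, and a converse to the integrality of Donaldson-Thomas type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} The generating series of signed Euler characteristics of noncommutative Hilbert schemes of finite symmetric quivers are characterized by two conditions: their Euler product exponents are integers, and a Steinberg symbol has finite order. For algebraic series of genus zero, integrality alone is shown to be sufficient. As an application, the Kontsevich-Soibelman invariants of a generalized Kronecker quiver along an arbitrary slope are identified with Donaldson-Thomas invariants of a single finite symmetric quiver.
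\end{abstract}

\section{Introduction}

In \cite{R}, M. Reineke proves the integrality of the invariants $d(a,b,m)$ in the wall-crossing formula of \cite{KS1}. These invariants are the exponents $\Omega_F(k)$ of certain generating series $F$, where the exponents of any $F\in1+t{\bf Q}[[t]]$ are defined by
\begin{equation}\label{euler}F(t)=\prod_{k\geq1}(1-t^k)^{k\Omega_F(k)}.\end{equation}
Integrality has since been proved in great generality \cite{JS,KS2,Ef,MR,DM}. The basic case is that of a finite symmetric quiver $Q$, a dimension vector $n$ with positive entries, and the series
\begin{equation}\label{zqn}Z_{Q,n}(t)=\sum_d(-1)^{\langle d,d\rangle}\chi({\rm Hilb}_{d,n}(Q))t^{n\cdot d}\end{equation}
formed from the noncommutative Hilbert schemes of $Q$. We call these the {\it quiver series}. They are algebraic, and their exponents are integers. This paper is concerned with the converse question of which series with integer exponents come from a finite quiver.\\[1ex]
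The relevance of the Steinberg symbol $\{t,F\}$ for integrality was recognized by Kontsevich and Soibelman \cite{KS2}, and a description of integrality in terms of $K_2$ is given in \cite{SVW}. The $K$-theoretic condition as a necessary property of quiver series is studied in \cite{No}. In \cite{EGG}, the authors ask which property of an $A$-polynomial is responsible for the existence of a quiver, and suggest that it is of $K$-theoretic nature.\\[1ex]
Our first aim is a complete answer for numerical invariants (Theorem \ref{main}): {\it a series $F$ is a quiver series if and only if its exponents are integers and $\{t,F\}$ has finite order in $K_2({\bf Q}((t)))$.} No change of variable, framing or passage to a power is needed. After some recollections in Section \ref{recoll}, we convert relations between Dennis-Stein symbols into Steinberg relations between algebraic series with leading coefficient $\pm1$ (Section \ref{ds}). From such a relation we construct a quiver (Section \ref{construction}). Torsion is eliminated in Section \ref{char}, using results of \cite{AGH,CMM} on the $K$-theory of truncated polynomial rings.\\[1ex]
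Our second aim is to derive the condition on the symbol from integrality. In Section \ref{tame} we show that, for an algebraic series with integer exponents, all tame symbols of $\{t,F\}$ are roots of unity. It follows (Theorem \ref{genuszero}) that {\it an algebraic series of genus zero has integer exponents if and only if it is a quiver series.} Whether the condition on the symbol is also automatic in positive genus is not decided here.\\[1ex]
In Section \ref{app} we return to wall-crossing. The functional equations of \cite{R} describe the invariants of a given slope by an infinite system, whose coefficients are the Euler characteristics of all moduli spaces of stable representations of this slope. Infinite symmetric quivers are used for the same invariants in \cite{BS}. A description by a finite symmetric quiver is known for the diagonal slope, where multiple loop quivers appear (\cite[Theorem 6.4]{R}, \cite{RW}). We prove that {\it a finite symmetric quiver exists for every slope} (Corollary \ref{kronecker}). This holds more generally for all quivers without oriented cycles and all slopes on which the Euler form is symmetric (Theorem \ref{wall}).

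\section{Recollections on quiver moduli and on $K_2$}\label{recoll}

We use the notation of \cite[Section 2]{R}. Let $Q$ be a finite quiver with set of vertices $I$ and $r_{ij}$ arrows from $i$ to $j$. It is called symmetric if $r_{ij}=r_{ji}$. Its Euler form on $\Lambda={\bf Z}I$ is given by $\langle i,j\rangle=\delta_{ij}-r_{ij}$. For a stability $\Theta\in\Lambda^*$ and $\mu\in{\bf Q}$, the monoid $\Lambda_\mu^+$ consists of $0$ and the dimension vectors of slope $\mu$. The smooth model $M^\Theta_{d,n}(Q)$ is the moduli space of stable $n$-framed semistable representations of dimension vector $d$. For $\Theta=0$ it is the Hilbert scheme ${\rm Hilb}_{d,n}(Q)$.\\[1ex]
We need the integrality theorem in the following form, which is the numerical specialization of the results of \cite{MR}; see also \cite{R,JS,KS2,Ef}.

\begin{theorem}\label{integrality} If the Euler form is symmetric on $\Lambda^+_\mu$, there are integers $\Omega^\Theta_Q(d)$, independent of $n$, such that
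$$\sum_{d\in\Lambda^+_\mu}(-1)^{\langle d,d\rangle}\chi(M^\Theta_{d,n}(Q))x^d=\prod_{d\in\Lambda^+_\mu\setminus0}(1-x^d)^{(n\cdot d)\Omega^\Theta_Q(d)}.$$
\end{theorem}

For symmetric $Q$ and $\Theta=0$ we write $\Omega_Q(d)$. The $k$-th exponent of $Z_{Q,n}$ is thus the integer $\sum_{n\cdot d=k}\Omega_Q(d)$.\\[1ex]
By \cite[Proposition 3.1]{R}, we have $\sum_d\chi({\rm Hilb}_{d,n}(Q))x^d=\prod_iy_i^{n_i}$, where the $y_i$ are determined by $y_i=1+x_i\prod_jy_j^{r_{ij}}$. Substituting $x_i=(-1)^{\langle i,i\rangle}t^{n_i}$, we obtain:

\begin{lemma}\label{nahm} A series $F$ is a quiver series if and only if there are a symmetric $s\times s$-matrix $(r_{ij})$ of non-negative integers, positive integers $n_i$, and series $y_i\in1+t{\bf Q}[[t]]$ such that
\begin{equation}\label{system}1-y_i=(-1)^{r_{ii}}t^{n_i}\prod_{j=1}^sy_j^{r_{ij}}\quad(i=1,\ldots,s),\qquad F=\prod_{i=1}^sy_i^{n_i}.\end{equation}
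\end{lemma}

All $K$-groups are written additively. For a field $L$, the group $K_2(L)$ is generated by bimultiplicative symbols $\{x,y\}$, subject to $\{x,1-x\}=0$. They satisfy $\{x,y\}=-\{y,x\}$ and $\{x,x\}=\{-1,x\}$. The tame symbol of $\{x,y\}$ at a discrete valuation $v$ is the residue class of $(-1)^{v(x)v(y)}x^{v(y)}y^{-v(x)}$. We use the following standard facts; see \cite[Chapter III]{W}.
\begin{itemize}
\item[(K1)] For any field extension $L\subset L'$, the kernel of $K_2(L)\rightarrow K_2(L')$ is torsion.
\item[(K2)] If $L$ is algebraic over ${\bf F}_p$, ${\bf F}_p(t)$ or ${\bf Q}$, then $K_2(L)$ is torsion (Steinberg, Bass-Tate, Garland).
\item[(K3)] An element of $K_2(L(w))$ with trivial tame symbols at all closed points of the affine line comes from $K_2(L)$ (Milnor). Taking leading coefficients at $w=0$, or at $w=\infty$, defines a retraction $K_2(L(w))\rightarrow K_2(L)$, called specialization.
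\end{itemize}
Now let $J$ be an ideal contained in the Jacobson radical of a commutative ring $A$, such that $A\rightarrow A/J$ splits. Then $K_2(A,J)$ is the kernel of $K_2(A)\rightarrow K_2(A/J)$. It has the following presentation \cite{MS}, with the conventions of \cite[III.5.11]{W}.

\begin{theorem}\label{presentation} The group $K_2(A,J)$ is generated by the Dennis-Stein symbols $\langle a,b\rangle$, for $a,b\in A$ with $a\in J$ or $b\in J$. Defining relations are the following, whenever all terms are defined:
\begin{itemize}
\item[(D1)] $\langle a,b\rangle=-\langle b,a\rangle$,
\item[(D2)] $\langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle$,
\item[(D3)] $\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle$.
\end{itemize}
If $A$ is a subring of a field and $a\neq0$, then $\langle a,b\rangle$ maps to $\{a,1-ab\}$.
\end{theorem}

Finally, let $H$ be the henselization of ${\bf Z}[t]$ along $(t)$. It is a filtered colimit of \'etale ${\bf Z}[t]$-algebras $E$ with $E/tE={\bf Z}$. It is a regular noetherian subring of its $t$-adic completion ${\bf Z}[[t]]$, and $t$ lies in its Jacobson radical. By the approximation theorem \cite[Tag 0AH5]{Sta}, any solution in ${\bf Z}[[t]]$ of a finite system of polynomial equations over $H$ is a $t$-adic limit of solutions in $H$. This has two consequences.
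\begin{itemize}
\item[(H1)] Every $F\in{\bf Z}[[t]]$ which is algebraic over ${\bf Q}(t)$ belongs to $H$, since a non-zero polynomial has only finitely many roots.
\item[(H2)] The map $K_2(H)\rightarrow K_2({\bf Z}[[t]])$ is injective, since every finitely generated $H$-subalgebra of ${\bf Z}[[t]]$ admits a retraction to $H$.
\end{itemize}
For $F\in1+tH$ we define
$$\sigma_F=\langle t,(1-F)/t\rangle\in K_2(H,tH).$$
This element lifts $\{t,F\}$, and $\sigma_{FG}=\sigma_F+\sigma_G$ by (D2).

\section{Dennis-Stein symbols and Steinberg relations}\label{ds}

The series $1-y_i$ in (\ref{system}) have leading coefficient $\pm1$. We therefore need Steinberg relations inside the group
$$\Gamma=\pm t^{\bf Z}(1+tH).$$
For a subgroup $\Gamma'\subset\Gamma$ containing $-1$, denote by $\wedge^2\Gamma'$ the quotient of $\Gamma'\otimes\Gamma'$ by the elements $x\otimes(-x)$, and by $x\wedge y$ the class of $x\otimes y$. Then $x\wedge y=-y\wedge x$, and in particular $2(x\wedge x)=0$. Let $\ord$ denote the order in $t$. For $z\in\Gamma$ of positive order, the element $z^*=z/(z-1)\in\Gamma$ also has positive order, and
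\begin{equation}\label{star}1-z^*=(1-z)^{-1},\qquad z^*\wedge(1-z^*)=-\big(z\wedge(1-z)\big).\end{equation}
We define $S$ as the quotient of $\wedge^2\Gamma$ by the elements $z\wedge(1-z)$, for $z\in\Gamma$ of positive order.

\begin{lemma}\label{steinberg} If $z,z'\in\Gamma$ and $z+z'=1$, then $z\wedge z'=0$ in $S$.
\end{lemma}

\proof Since leading coefficients are $\pm1$, the orders of $z$ and $z'$ are not both zero. If one of them is positive, we use the defining relation and skew-symmetry. Otherwise $\ord z<0$ and $z'=(-z)(1-z^{-1})$, thus $z\wedge z'=z\wedge(1-z^{-1})=0$.\hb

For non-zero $a\in H[t^{-1}]$, let $G_a$ be the set of all $b\in H[t^{-1}]$ with $\ord(ab)>0$. It is an abelian group under $b*c=b+c-abc$, and $b\mapsto1-ab$ is a homomorphism from $G_a$ to $1+tH$.\\[1ex]
Every non-zero $b\in G_a$ is a sum $\beta_1+\ldots+\beta_l$ of elements of $\Gamma$ of the same order as $b$. If $0=b_0,b_1,\ldots,b_l=b$ are the partial sums, then
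\begin{equation}\label{chain}b=u_1*\ldots*u_l,\qquad u_j=\frac{\beta_j}{1-ab_{j-1}}\in\Gamma,\qquad\ord u_j=\ord b.\end{equation}
In particular, $G_a$ is generated by $G_a\cap\Gamma$.

\begin{lemma}\label{fa} There is a unique homomorphism $f_a:G_a\rightarrow S$ such that $f_a(u)=(1-au)\wedge u$ for all $u\in G_a\cap\Gamma$.
\end{lemma}

\proof Write $f(u)=(1-au)\wedge u$. Suppose first that $u$, $v$ and $w=u*v$ all belong to $G_a\cap\Gamma$. Since $w=u+v(1-au)=v+u(1-av)$, Lemma \ref{steinberg} gives
$$\frac uw\wedge\frac{v(1-au)}w=0,\qquad\frac vw\wedge\frac{u(1-av)}w=0.$$
The sum of these identities is $(u/w)\wedge(1-au)+(v/w)\wedge(1-av)=0$, that is,
\begin{equation}\label{additive}f(u*v)=f(u)+f(v).\end{equation}
The inverse of $u$ in $G_a$ is $\bar u=-u/(1-au)$, and $f(\bar u)=-f(u)$ by the relation $x\wedge(-x)=0$.\\[1ex]
Let $e=1-\ord a$. The coefficient of $t^e$ defines a homomorphism $\lambda:G_a\rightarrow{\bf Z}$. Thus $G_a$ is the direct product of $G'=\ker\lambda$ and the infinite cyclic group generated by $t^e$. All elements with $\lambda=\pm1$ belong to $\Gamma$. By (\ref{chain}), each $b\in G'$ can be written as $u_1*\ldots*u_l$ with $u_j\in G'\cap\Gamma$. For any such expression, repeated use of (\ref{additive}) gives
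$$f(t^e*b)-f(t^e)=\sum_jf(u_j).$$
The left hand side therefore defines a homomorphism $f_a$ on $G'$ which agrees with $f$ on $G'\cap\Gamma$. We extend it to $G_a$ by $f_a(t^e)=f(t^e)$. Then $f_a$ agrees with $f$ on the elements with $\lambda=1$ and, by passing to inverses, on those with $\lambda=-1$. This exhausts $G_a\cap\Gamma$.\hb

We also define $f_0=0$.

\begin{lemma}\label{skew} If $\ord(ab)>0$, then $f_a(b)=-f_b(a)$.
\end{lemma}

\proof We can assume $a,b\neq0$. Write $a=\alpha_1+\ldots+\alpha_k$ and $b=\beta_1+\ldots+\beta_l$ as above, with partial sums $a_i$ and $b_j$. Define $X_{ij}=1-a_ib_j\in1+tH$ and
$$p_{ij}=\frac{X_{ij}}{X_{i,j-1}}\wedge\frac{\beta_j}{X_{i,j-1}},\qquad q_{ij}=\frac{X_{ij}}{X_{i-1,j}}\wedge\frac{\alpha_i}{X_{i-1,j}}.$$
By (\ref{chain}), we have $f_a(b)=\sum_jp_{kj}$ and $f_b(a)=\sum_iq_{il}$. Moreover, $p_{0j}=q_{i0}=0$. It thus suffices to prove, for all $i,j\geq1$, that
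\begin{equation}\label{square}p_{ij}-p_{i-1,j}+q_{ij}-q_{i,j-1}=0.\end{equation}
Abbreviate $A=X_{ij}$, $B=X_{i,j-1}$, $C=X_{i-1,j}$, $D=X_{i-1,j-1}$. Using $2(D\wedge D)=0$, the left hand side of (\ref{square}) expands to
$$\frac{AD}{BC}\wedge\alpha_i\beta_j-AD\wedge BC+B\wedge B+C\wedge C=\frac{AD}{BC}\wedge\frac{\alpha_i\beta_j}{BC}.$$
Since $AD+\alpha_i\beta_j=BC$, this vanishes by Lemma \ref{steinberg}.\hb

\begin{proposition}\label{tos} There is a homomorphism $K_2(H,tH)\rightarrow S$ mapping $\sigma_F$ to $t\wedge F$ for all $F\in1+tH$.
\end{proposition}

\proof We map $\langle a,b\rangle$ to $f_a(b)$ and verify the relations of Theorem \ref{presentation}. Relations (D1) and (D2) hold by Lemmas \ref{skew} and \ref{fa}. For (D3), we prove
\begin{equation}\label{d3}f_a(bc)=f_{ab}(c)+f_{ac}(b)\end{equation}
for all non-zero $a,b,c\in H[t^{-1}]$ with $\ord(abc)>0$. Multiplication by $b$ is a homomorphism $G_{ab}\rightarrow G_a$, multiplication by $a$ is a homomorphism $G_{ab}\rightarrow G_b$, and $f_{ac}(b)=-f_b(ac)$. Thus all three terms of (\ref{d3}) are homomorphisms in the variable $c\in G_{ab}$, and we can assume $c\in\Gamma$. By symmetry, we can then also assume $b\in\Gamma$. In this case, both sides equal $(1-abc)\wedge bc$.\\[1ex]
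For $b=(1-F)/t$, we finally have $f_t(b)=-f_b(t)=t\wedge F$.\hb

\section{Construction of the quiver}\label{construction}

We first show that any finite set of series in $1+tH$ can be incorporated into a system resembling (\ref{system}), without any symmetry or positivity.

\begin{lemma}\label{closing} Let $U_0$ be a finitely generated subgroup of $1+tH$. There is a finite set $Z\subset\Gamma$ of elements of positive order such that the group $U$ generated by the $1-z$, for $z\in Z$, satisfies $U_0\subset U$ and $Z\subset\pm t^{\bf Z}U$.
\end{lemma}

\proof Finitely many generators of $U_0$ lie in a finitely generated ${\bf Z}[t]$-subalgebra $E\subset H$ with $E={\bf Z}+tE$. We extend them to algebra generators $g_1,\ldots,g_m$ of $E$, all with constant term $1$. Then $g_i-1\in tE$, thus
$$g_i=1+M_{i,1}+\ldots+M_{i,l_i}$$
for monomials $M_{i,j}$ of the form $\pm t^cg_1^{c_1}\cdots g_m^{c_m}$ with $c\geq1$. Define
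$$s_{i,j}=1+M_{i,1}+\ldots+M_{i,j},\qquad z_{i,j}=-M_{i,j}/s_{i,j-1},$$
and let $Z$ be the set of all $z_{i,j}$. Since $1-z_{i,j}=s_{i,j}/s_{i,j-1}$, the group $U$ contains all $s_{i,j}$, and in particular all $g_i$. Both claims follow.\hb

The passage from a relation in an exterior square to a symmetric matrix is familiar from the Neumann-Zagier equations and Nahm's equations; see \cite{Z}. Adding cancelling pairs of vertices is a device from \cite{EKL}. Together with the previous lemma, such pairs allow us to make the matrix integral and non-negative.

\begin{proposition}\label{quiver} If $F\in1+tH$ and $\sigma_F=0$, then $F$ is a quiver series.
\end{proposition}

\proof By Proposition \ref{tos} and (\ref{star}), there is a list of elements $z_i\in\Gamma$ of positive order, possibly with repetitions, such that
\begin{equation}\label{relation}t\wedge F=\sum_iz_i\wedge y_i,\qquad y_i=1-z_i,\end{equation}
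in $\wedge^2\Gamma$. This identity already holds in $\wedge^2(\pm t^{\bf Z}U_0)$ for a finitely generated subgroup $U_0$ of $1+tH$. Choose $Z$ and $U$ as in Lemma \ref{closing}, and define $\Gamma'=\pm t^{\bf Z}U$. For each member $z$ of the original list, and for each $z\in Z$, we append the two elements $z$, $z^*$ to the list. By (\ref{star}), the new list $z_1,\ldots,z_s$ has the following properties:
\begin{enumerate}
\item the identity (\ref{relation}) holds in $\wedge^2\Gamma'$,
\item the $y_i$ generate $U$,
\item there are positive integers $v_i$ such that $\prod_iy_i^{v_i}=1$.
\end{enumerate}
For the last property, use the exponents $1,1,2$ on each triple $z,z,z^*$ arising from the original list, and $1,1$ on each pair arising from $Z$. Write
$$z_i=(-1)^{\varepsilon_i}t^{n_i}w_i,\qquad\varepsilon_i\in\{0,1\},\quad n_i\geq1,\quad w_i\in U.$$
The group $U$ is finitely generated and torsion free, hence free. By the second property, the map $\xi\mapsto(\xi(y_i))_i$ identifies $U^*={\rm Hom}(U,{\bf Z})$ with a direct summand of ${\bf Z}^s$. We extend each $\xi\in U^*$ to $\Gamma'$ by $\xi(-1)=\xi(t)=0$, and let $\varepsilon:\Gamma'\rightarrow{\bf Z}/2$ record the sign. Define a bilinear map
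$$\beta:U^*\times{\bf Z}^s\rightarrow{\bf Z},\qquad\beta(\xi,c)=\sum_i\xi(w_i)c_i.$$
We apply three bilinear forms on $\Gamma'$ to (\ref{relation}). Each of them vanishes on all pairs $(x,-x)$.
\begin{itemize}
\item The form $\ord(x)\xi(y)-\xi(x)\ord(y)$ gives $\xi(F)=\sum_in_i\xi(y_i)$ for all $\xi$. Thus $F=\prod_iy_i^{n_i}$.
\item The form $\xi(x)\xi'(y)-\xi'(x)\xi(y)$ shows that $\beta$ is symmetric on $U^*\times U^*$.
\item The form $\xi(x)\xi(y)+\varepsilon(x)\xi(y)+\xi(x)\varepsilon(y)$, with values in ${\bf Z}/2$, gives $\beta(\xi,\xi)\equiv\sum_i\varepsilon_i\xi(y_i)\bmod2$.
\end{itemize}
Choose a basis of a complement to $U^*$ in ${\bf Z}^s$. We extend $\beta$ to a symmetric integral form on ${\bf Z}^s$ by declaring distinct vectors of this basis to be orthogonal, and by setting $\beta(c,c)=\sum_i\varepsilon_ic_i$ for each vector $c$ of this basis. The function $c\mapsto\beta(c,c)-\sum_i\varepsilon_ic_i$ is additive modulo $2$ and vanishes modulo $2$ on generators of ${\bf Z}^s$. Hence the matrix $(r_{ij})$ of $\beta$ satisfies $r_{ii}\equiv\varepsilon_i\bmod2$. Moreover, $\xi(w_i)=\sum_jr_{ij}\xi(y_j)$ for all $\xi\in U^*$, thus $w_i=\prod_jy_j^{r_{ij}}$.\\[1ex]
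We have proved the equations (\ref{system}). By the third property, they remain valid when $r_{ij}$ is replaced by $r_{ij}+2Nv_iv_j$. For large $N$ all these entries are non-negative, and Lemma \ref{nahm} applies.\hb

\section{Characterization of quiver series}\label{char}

It remains to find a criterion for the vanishing of $\sigma_F$.

\begin{lemma}\label{finiteorder} Let $F\in1+t{\bf Z}[[t]]$. If $\{t,F\}$ has finite order in $K_2({\bf Q}((t)))$, then $F\in1+tH$, and $\sigma_F$ has finite order.
\end{lemma}

\proof The map $\{x,y\}\mapsto\frac{dx}x\wedge\frac{dy}y$ shows that $dt\wedge dF=0$ in the second exterior power of the K\"ahler differentials of ${\bf Q}((t))$ over ${\bf Q}$. Thus $F$ is algebraic over ${\bf Q}(t)$, and $F\in1+tH$ by (H1). By (K1), a multiple of $\sigma_F$ lies in the kernel of $K_2(H)\rightarrow K_2({\rm Frac}\,H)$.\\[1ex]
The ring $H$ is a regular noetherian domain of dimension two. By Quillen's coniveau spectral sequence \cite[V.9]{W}, this kernel is therefore an extension of subquotients of $\bigoplus_{\mathfrak p\neq0}K_2(k(\mathfrak p))$. Since $H$ is a domain and a colimit of \'etale ${\bf Z}[t]$-algebras, each of these residue fields $k(\mathfrak p)$ is algebraic over the residue field of a non-zero prime of ${\bf Z}[t]$. By (K2), the kernel is torsion.\hb

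Write $A={\bf Z}[[t]]$ and $A_M={\bf Z}[t]/(t^M)$. We use the following two results.
\begin{itemize}
\item The groups $K_{2i+1}(A_M,(t))$ are free of rank $M-1$, and the groups $K_{2i}(A_M,(t))$ are finite \cite[Theorem A]{AGH}.
\item If a noetherian ring $R$ is complete along an ideal $J$, and the Frobenius of $R/p$ is finite, then $K(R)\rightarrow{\rm holim}\,K(R/J^M)$ is a $p$-adic equivalence \cite[Theorem F]{CMM}.
\end{itemize}

\begin{lemma}\label{detect} An element $\sigma\in K_2(A,(t))$ of finite order which maps to zero in all $K_2(A_M,(t))$ is zero.
\end{lemma}

\proof By \cite{Go}, there are natural isomorphisms
$$K_3(A_M,(t))\otimes{\bf Q}\simeq HC_2({\bf Q}[t]/(t^M),(t)).$$
The right hand side is graded by the degree in $t$, and is concentrated in degrees $M+1,\ldots,2M-1$. Hence the map $K_3(A_{2M},(t))\rightarrow K_3(A_M,(t))$ vanishes rationally. Its target being free, it vanishes.\\[1ex]
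Suppose that $\sigma\neq0$. Passing to a multiple, we can assume that $\sigma$ has prime order $p$. We lift it to $\tau\in K_3(A,(t);{\bf Z}/p)$. By assumption, the image $\tau_M$ of $\tau$ in $K_3(A_M,(t);{\bf Z}/p)$ lies in the subgroup $K_3(A_M,(t))/p$ for all $M$. Since $\tau_M$ is the image of $\tau_{2M}$, it is zero. All relative $K$-groups of the $A_M$ with coefficients in ${\bf Z}/p$ are finite, so the second result above gives
$$K_3(A,(t);{\bf Z}/p)\simeq\varprojlim_MK_3(A_M,(t);{\bf Z}/p).$$
Thus $\tau=0$, a contradiction.\hb

We can now prove the main result.

\begin{theorem}\label{main} A series $F\in1+t{\bf Q}[[t]]$ is of the form $Z_{Q,n}$ for a finite symmetric quiver $Q$ if and only if all exponents $\Omega_F(k)$ are integers and $\{t,F\}$ has finite order in $K_2({\bf Q}((t)))$.
\end{theorem}

\proof A quiver series has integer exponents by Theorem \ref{integrality}. Using (\ref{system}) and the symmetry of $(r_{ij})$, we also have
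$$0=\sum_i\{1-y_i,y_i\}=\{t,F\}+\sum_ir_{ii}\{-1,y_i\}+\sum_{i,j}r_{ij}\{y_j,y_i\}=\{t,F\}.$$
Conversely, suppose that both conditions hold. Then $F$ has integer coefficients, so $F\in1+tH$ and $\sigma_F$ has finite order by Lemma \ref{finiteorder}. Relation (D3) gives $\langle1,t^k\rangle=k\langle t^{k-1},t\rangle$ and $\langle t^k,1\rangle=0$. Together with (D1), this shows $k\sigma_{1-t^k}=0$. By (\ref{euler}), we therefore have $\sigma_F=\sigma_G$ for
$$G=\prod_{k>M}(1-t^k)^{k\Omega_F(k)}\in1+t^{M+1}H$$
and any $M$. The image of $\sigma_G$ in $K_2(A_M,(t))$ is $\langle t,0\rangle=0$. Lemma \ref{detect} and (H2) now show that $\sigma_F=0$, and Proposition \ref{quiver} finishes the proof.\hb

\begin{corollary}\label{power} For $F\in1+t{\bf Z}[[t]]$, the symbol $\{t,F\}$ has finite order if and only if $F^N$ is a quiver series for some $N\geq1$. In this case $N\Omega_F(k)\in{\bf Z}$ for all $k$.
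\end{corollary}

\proof If the symbol has finite order, then $\sigma_{F^N}=N\sigma_F=0$ for some $N\geq1$ by Lemma \ref{finiteorder}, and Proposition \ref{quiver} applies. The remaining claims follow from the theorem.\hb

\remark The symbol $\{m,l\}$ has finite order on every component of the $A$-polynomial curve of a knot \cite{CCGLS}. Thus, for every branch $l=\pm m^cF(m)$ of this curve with $F\in1+m{\bf Z}[[m]]$, a power of $F$ is a quiver series.

\section{Euler products and tame symbols}\label{tame}

In this section, we show that integrality of the exponents controls the tame symbols of $\{t,F\}$. We use the explicit formula for the $p$-adic regulator going back to \cite{Co,Ka}, together with Dwork's operator $\psi$.\\[1ex]
Let $p$ be an odd prime, and let $W$ be the ring of integers of a finite unramified extension of ${\bf Q}_p$. Let $\mathcal O$ be the $p$-adic completion of $W((s))$. Denote by $\phi$ the endomorphism of $\mathcal O$ extending the Frobenius of $W$ by $\phi(s)=s^p$. The derivation $\theta=s\,d/ds$ satisfies $\theta\phi=p\phi\theta$. For units $f,g\in\mathcal O$, define
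$$\ell(f)=\frac1p\log\frac{f^p}{\phi(f)},\qquad\rho(f,g)=\ell(f)\frac{\theta g}g-\ell(g)\,\phi\Big(\frac{\theta f}f\Big).$$
Then $\rho$ is bimultiplicative, with values in the additive group of $\mathcal O$, and $\theta\ell(f)=\theta f/f-\phi(\theta f/f)$. For $f,g\in s^{\bf Z}W[[s]]^\times$, both $\ell(f)$ and $\rho(f,g)$ belong to $W[[s]]$.

\begin{lemma}\label{exact} For $z\in s^kW[[s]]^\times$ with $k\geq1$, we have $\rho(z,1-z)=\theta h$ for some $h\in s^kW[[s]]$.
\end{lemma}

\proof Write $\lambda=\ell(z)$ and ${\rm Li}_2(z)=\sum_{j\geq1}z^j/j^2$. We define
$$h=\lambda\log(1-z)+{\rm Li}_2(z)-p^{-2}{\rm Li}_2(\phi z)\in W[1/p][[s]].$$
Differentiating, and using $\ell(1-z)=\log(1-z)-p^{-1}\log(1-\phi z)$, we get $\theta h=\rho(z,1-z)$. Since $\phi z=z^p\exp(-p\lambda)$, we have
$$h=\sum_{p\nmid j}\frac{1-j\lambda}{j^2}z^j+\sum_{p|j}\frac{1-j\lambda-\exp(-j\lambda)}{j^2}z^j.$$
The fractions in the second sum equal $-\sum_{i\geq2}(-\lambda)^ij^{i-2}/i!$. They belong to $W[[s]]$, because $v_p(i!)\leq i-2$ for $i\geq2$ and odd $p$.\hb

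\begin{proposition}\label{tempered} Let $F\in1+t{\bf Q}[[t]]$ be algebraic. If some tame symbol of $\{t,F\}$ on the smooth projective curve $C$ with function field ${\bf Q}(t,F)$ is not a root of unity, then all but finitely many primes divide the denominator of some exponent $\Omega_F(k)$.
\end{proposition}

\proof The inclusion ${\bf Q}(t,F)\subset{\bf Q}((t))$ defines a rational point $P$ of $C$, at which $t$ is a local parameter and the tame symbol is $1$. In particular, $C$ is geometrically irreducible. Let $P'\neq P$ be a point defined over a number field $K$, and let $c\in K^\times$ be the tame symbol at $P'$.\\[1ex]
Choose a function $s\in K(C)$ with simple zeros at both $P$ and $P'$. Expansion at these points defines two embeddings $\iota,\iota':K(C)\rightarrow K((s))$. Write $K(C)=K(s)[v]/(G)$ for a polynomial $G\in K[s,v]$ which is monic in $v$ and absolutely irreducible. For a prime of $K$ over $p$, let $W$ be the completed local ring. By the theorems of Ostrowski and Eisenstein, the following holds for all but finitely many $p$:
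\begin{itemize}
\item $p$ is odd and unramified in $K$;
\item $G\in W[s,v]$, and its reduction modulo $p$ is irreducible and separable in $v$;
\item both expansions of $v$ belong to $W[[s]]$, and both expansions of $t$ and of $F$ belong to $s^{\bf Z}W[[s]]^\times$.
\end{itemize}
Assume that all $\Omega_F(k)$ are $p$-integral for one such $p$. We show that $c$ is a root of unity.\\[1ex]
Let $\mathcal R_0$ be the completion of the local ring $W[s]_{(p)}$, and let $\mathcal R=\mathcal R_0[v]/(G)$. This is a complete discrete valuation ring with uniformizer $p$, \'etale over $\mathcal R_0$. The two expansions induce embeddings $\iota,\iota':\mathcal R\rightarrow\mathcal O$ preserving the $p$-adic valuation. In particular, $t$ and $F$ are units of $\mathcal R$. By \'etaleness, the Frobenius lift $\phi$ and the derivation $\theta$ extend uniquely from $\mathcal R_0$ to $\mathcal R$, and they commute with $\iota$ and $\iota'$. We can thus form $\rho=\rho(t,F)\in\mathcal R$.\\[1ex]
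Since $s$ is a $p$-basis of both residue fields, each element of $\mathcal R$ or $\mathcal O$ is uniquely of the form $\sum_{i=0}^{p-1}s^i\phi(a_i)$. Let $\psi$ be the operator sending this element to $a_0$. It commutes with $\iota$ and $\iota'$, and it acts on $W[[s]]$ by
\begin{equation}\label{psi}\psi\Big(\sum_jc_js^j\Big)=\sum_j\phi^{-1}(c_{pj})s^j.\end{equation}
For $g$ with constant term $1$, the expression $\rho(\iota t,g)$ is linear and $s$-adically continuous in $\log g$. By (\ref{euler}) and Lemma \ref{exact}, we get
$$\iota\rho=\sum_{k\geq1}\Omega_F(k)\,\rho(\iota t^k,1-\iota t^k)\in\theta W[[s]].$$
By (\ref{psi}), the series $\psi^r\iota\rho$ is divisible by $p^r$ for all $r$. The same then holds for $\psi^r\rho$, and hence for $\psi^r\iota'\rho$. Again by (\ref{psi}), the constant term of $\iota'\rho$ is zero.\\[1ex]
Let $t_0s^a$ and $F_0s^b$ be the leading terms of $\iota't$ and $\iota'F$. The constant term of $\iota'\rho$ equals $b\ell(t_0)-a\ell(F_0)=\ell(c)$. Thus $\ell(c)=0$, that is, $\phi(c)=c^p$. Since $\phi$ has finite order on $W$, the element $c$ is a root of unity.\hb

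\begin{theorem}\label{genuszero} Let $F\in1+t{\bf Q}[[t]]$ be algebraic, and assume that the function field ${\bf Q}(t,F)$ has genus zero. Then all exponents of $F$ are integers if and only if $F=Z_{Q,n}$ for a finite symmetric quiver $Q$.
\end{theorem}

\proof Suppose that the exponents are integers. The curve $C$ has a rational point, thus ${\bf Q}(t,F)={\bf Q}(w)$ for some $w$. By Proposition \ref{tempered}, a positive multiple of $\{t,F\}$ has trivial tame symbols. By (K3) and (K2), the symbol has finite order. Both implications now follow from Theorem \ref{main}.\hb

\example For $F=1-t-t^2$, the tame symbol at a zero of $F$ is the value of $t$ at this zero, which is not a root of unity. Thus almost every prime occurs in the denominator of some exponent of $F$.

\section{Application to wall-crossing}\label{app}

Let $Q$ be a quiver without oriented cycles. We fix a stability $\Theta\in\Lambda^*$ and a slope $\mu$ such that the Euler form is symmetric on $\Lambda_\mu^+$. Our aim is the following theorem.

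\begin{theorem}\label{wall} Let $\eta\in\Lambda^*$ be positive on $\Lambda_\mu^+\setminus0$. There are a finite symmetric quiver $Q'$ and a dimension vector $n'$ with positive entries such that, for all $k\geq1$,
$$\sum_{d\in\Lambda^+_\mu,\ \eta(d)=k}\Omega^\Theta_Q(d)=\sum_{n'\cdot e=k}\Omega_{Q'}(e).$$
\end{theorem}

We verify the criterion of Theorem \ref{main} by a computation on a rational curve, in the spirit of the curves of \cite{GPS}. For the algebraicity of wall-crossing factors, compare also \cite{KS3}.\\[1ex]
Number the vertices as $1,\ldots,s$ in such a way that $r_{kl}\neq0$ implies $k>l$, and write $b_{lk}=r_{kl}-r_{lk}$. For a slope $\nu$, let $Q_\nu^l(x)=\sum_{d\in\Lambda_\nu^+}\chi(M^\Theta_{d,l}(Q))x^d$. Define automorphisms of ${\bf Q}[[x_1,\ldots,x_s]]$ by
$$T_l(x_k)=x_k(1+x_l)^{b_{lk}},\qquad T^\nu(x_k)=x_k\prod_lQ_\nu^l(x)^{b_{lk}}.$$
By \cite{RWC} (see \cite[Theorem 6.1]{R}), the composition $T_1\circ\ldots\circ T_s$ equals the product of the $T^\nu$ in decreasing order of $\nu$.\\[1ex]
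We grade monomials by an integral functional $\deg$ which is a positive multiple of $\Theta-\mu\dim$. Let $\mathcal U_+$, $\mathcal U_0$, $\mathcal U_-$ be the groups of series with constant term $1$ whose other monomials all have positive, zero, or negative degree, respectively. Taking logarithms, we see that the group of all series with constant term $1$ is the direct product of these three groups.

\begin{lemma}\label{curve} There are series $P_k\in\mathcal U_+$ and $R_k\in Q_\mu^k(x)\,\mathcal U_-$, each involving only finitely many degrees, such that
\begin{equation}\label{wh}P_kR_k=1+x_k\prod_lP_l^{r_{lk}}R_l^{r_{kl}}\qquad(k=1,\ldots,s).\end{equation}
\end{lemma}

\proof Write $T_1\circ\ldots\circ T_s=g_+\circ T^\mu\circ g_-$, where $g_+$ and $g_-$ collect the slopes larger and smaller than $\mu$, respectively. Define $\gamma_l=g_+^{-1}\circ T_1\circ\ldots\circ T_l$. Then $\gamma_0(x_k)\in x_k\,\mathcal U_+$ and $\gamma_s(x_k)\in T^\mu(x_k)\,\mathcal U_-$. With $X_l=\gamma_{l-1}(x_l)=\gamma_l(x_l)$, we have $\gamma_l(x_k)=\gamma_{l-1}(x_k)(1+X_l)^{b_{lk}}$, and therefore
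\begin{equation}\label{twoways}X_k=\gamma_0(x_k)\prod_l(1+X_l)^{r_{kl}}=\gamma_s(x_k)\prod_l(1+X_l)^{r_{lk}}.\end{equation}
Factor $1+X_l=P_lR_l$ with $P_l\in\mathcal U_+$ and $R_l\in F_l\,\mathcal U_-$, where $F_l\in\mathcal U_0$. We read off the components of $X_k/x_k$ in $\mathcal U_0$ and $\mathcal U_-$ from the first expression in (\ref{twoways}), and its component in $\mathcal U_+$ from the second. This gives (\ref{wh}). Comparing the components in $\mathcal U_0$ of the two expressions gives
\begin{equation}\label{zero}\prod_lF_l^{b_{lk}}=\prod_lQ_\mu^l(x)^{b_{lk}}.\end{equation}
To obtain $F_l=Q_\mu^l(x)$, we carry out this construction for the quiver with an additional vertex $l'$ and an arrow $l'\rightarrow l$ for each $l$, extending $\Theta$ arbitrarily. Then (\ref{zero}) for $k=l'$ is the required equality. Setting all $x_{l'}$ to zero, we get a solution of (\ref{wh}) for $Q$ with $R_k\in Q_\mu^k(x)\,\mathcal U_-$.\\[1ex]
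The series $R_l^{\pm1}$ involve only non-positive degrees. By (\ref{wh}), the degrees in $P_k$ are thus bounded as soon as this holds for all $P_l$ with $r_{lk}\neq0$. Descending induction on $k$ shows that it holds for all $k$. In the same way, ascending induction bounds the degrees in the $R_k$.\hb

{\bf Proof of Theorem \ref{wall}:} We have to show that
$$F=\prod_{d\in\Lambda_\mu^+\setminus0}(1-t^{\eta(d)})^{\eta(d)\Omega_Q^\Theta(d)}$$
is a quiver series. Its exponents are integers by Theorem \ref{integrality}. By Theorem \ref{main}, it suffices to prove that $2\{t,F\}=0$ in $K_2(L)$, where $L={\bf Q}((t))$.\\[1ex]
The group $\Lambda_\mu$ generated by $\Lambda_\mu^+$ is a direct summand of $\Lambda$, and $d\mapsto(-1)^{\langle d,d\rangle}$ is a character of $\Lambda_\mu$. We extend it to a character $\epsilon:\Lambda\rightarrow\{\pm1\}$ and substitute
$$x_k=\epsilon(k)\,t^{\eta(k)}w^{\deg k}.$$
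By the assumption on $\eta$ and Farkas' lemma, there is $c\in{\bf Q}$ with $\eta(k)+c\deg k>0$ for all $k$. Hence the substitution converges on each homogeneous component of a series. It turns $P_k$ into a polynomial in $L[w]$ with constant term $1$. It turns $R_k$ into a polynomial in $L[w^{-1}]$, whose constant term, by Theorem \ref{integrality}, is
\begin{equation}\label{fk}F_k=\prod_{d\in\Lambda_\mu^+\setminus0}(1-t^{\eta(d)})^{d_k\Omega_Q^\Theta(d)}.\end{equation}
Extend $\ord$ to an algebraic closure of $L$. By the choice of $c$, we have $\ord(P_k(\omega)-1)>0$ if $\ord\omega\geq c$, and $\ord(R_k(\omega)-1)>0$ if $\ord\omega\leq c$. Thus no $P_k$ has a common zero with any $R_l$.\\[1ex]
By (\ref{wh}), we have $\sum_k\{-x_k\prod_lP_l^{r_{lk}}R_l^{r_{kl}},P_kR_k\}=0$ in $K_2(L(w))$. The mixed terms $r_{lk}\{P_l,R_k\}$ and $r_{lk}\{R_k,P_l\}$ cancel. We are left with $\kappa_++\kappa_-=0$, where
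\begin{eqnarray*}
\kappa_+&=&\sum_k\{-x_k,P_k\}+\sum_{k,l}r_{lk}\{P_l,P_k\},\\
\kappa_-&=&\sum_k\{-x_k,R_k\}+\sum_{k,l}r_{kl}\{R_l,R_k\}.
\end{eqnarray*}
Away from $w=0$ and $w=\infty$, non-trivial tame symbols of $\kappa_+$ can only occur at zeros of the $P_k$, and those of $\kappa_-$ only at zeros of the $R_k$. Hence there are none. Since $P_k(0)=1$, both the tame symbol and the specialization of $\kappa_+$ at $w=0$ are trivial. By (K3), we get $\kappa_+=0$, and thus $\kappa_-=0$. Specializing $\kappa_-$ at $w=\infty$ and using $F=\prod_kF_k^{\eta(k)}$, we obtain
\begin{equation}\label{final}\{t,F\}+\sum_k\{-\epsilon(k),F_k\}+\sum_{k,l}r_{kl}\{F_l,F_k\}=0.\end{equation}
Let $(e^i)_i$ be a basis of $\Lambda_\mu$. Expanding $d$ in this basis in (\ref{fk}), we can write $F_k=\prod_iG_i^{e^i_k}$ for series $G_i$ independent of $k$. The last sum in (\ref{final}) then equals
$$\sum_{i,j}\big(e^i\cdot e^j-\langle e^i,e^j\rangle\big)\{G_j,G_i\}.$$
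Its coefficients are symmetric in $i$ and $j$, so it is annihilated by $2$. Thus $2\{t,F\}=0$.\hb

For the $m$-Kronecker quiver with its non-trivial stability, the monoid $\Lambda_\mu^+$ is generated by a single primitive vector $(a,b)$, and the symmetry assumption holds trivially. By the proof of \cite[Theorem 6.3]{R}, the integers $\Omega^\Theta_Q(ka,kb)$ are the invariants $d(ka,kb,m)$ of \cite{KS1}. Choosing $\eta$ with $\eta(a,b)=1$, we arrive at:

\begin{corollary}\label{kronecker} For all $m\geq1$ and all coprime $a,b\geq0$, there are a finite symmetric quiver $Q'$ and a dimension vector $n'$ with positive entries such that
$$\prod_{k\geq1}(1-t^k)^{k\,d(ka,kb,m)}=\sum_e(-1)^{\langle e,e\rangle}\chi({\rm Hilb}_{e,n'}(Q'))t^{n'\cdot e}.$$
Equivalently, $d(ka,kb,m)=\sum_{n'\cdot e=k}\Omega_{Q'}(e)$ for all $k\geq1$.
\end{corollary}

\end{document}
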